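# A short proof that iterative hard thresholding is scaled minimax optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ndaoud [N] showed that, under the restricted isometry property, iterative hard thresholding attains the sharp minimax error in sparse regression. It also attains the oracle error once the nonzero coefficients exceed the critical level. We give a short, self-contained proof with constants at least as good. Hard thresholding is discontinuous, but its error is dominated by a Lipschitz function of the noise. This reduces both sharp bounds to one linear recursion and a one-dimensional integral. No model-selection step or union bound over supports is needed. The same recursion gives the bounds in expectation, which [N] announces but proves only in probability.

## 1. Results

### Setting

We observe $Y=X\beta+\sigma\xi\in\mathbb R^n$, where $\mathbb E e^{\langle v,\xi\rangle}\le e^{\|v\|^2/2}$ for all $v$. The design $X\in\mathbb R^{n\times p}$ is fixed; if it is random and independent of $\xi$, we condition on it. The support $S$ of $\beta$ satisfies $|S|\le s$, where $1\le s\le p/3$.

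After dividing $X$, $Y$ and $\sigma$ by the largest column norm of $X$, we may assume that this norm is 1. Thus our $\sigma$ is the $\sigma/\|X\|_{2,\infty}$ of [N].

Let $\mu_-$ and $\mu_+$ be the smallest and largest eigenvalues among the matrices $X_A^\top X_A$ with $|A|=3s$. Throughout we assume condition RIP$(3s,\delta/2)$ of [N]:
$$\mu_-\ge(1-\delta/2)\mu_+,\qquad 0\le\delta\le1/36 .$$

Put
$$L=\log(ep/s),\qquad t=\sigma\sqrt{2L},\qquad z=\sigma X^\top\xi .$$
Write $v_A$ for $v$ with its coordinates outside $A$ set to zero, and $\|v\|_{(s)}=\max_{|A|\le s}\|v_A\|$. Let $\operatorname{fp}(b)=|\operatorname{supp}(b)\setminus S|$ be the number of false positives of $b$. One step of the algorithm is
$$G_\lambda(b)=T_\lambda\big(b+X^\top(Y-Xb)\big),$$
where $T_\lambda(x)=x\mathbf 1\{|x|\ge\lambda\}$ acts coordinatewise.

### Statements

The main result of [N] consists of a deterministic bound along the path (Theorem 1 there) and the sharp bounds of the title (Theorems 5 and 6 there). We prove both parts.

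**Theorem A.** Let $0<\kappa<1$, $\delta\le\sqrt\kappa/4$ and $\lambda_0,\lambda_\infty>0$. Set $\lambda_m=\max(\kappa^{m/2}\lambda_0,\lambda_\infty)$, $b^0=0$ and $b^m=G_{\lambda_m}(b^{m-1})$. If $\|\beta\|\le\sqrt s\lambda_0$ and $\|z\|_{(s)}\le\sqrt s\lambda_\infty/2$, then for all $m$,
$$\operatorname{fp}(b^m)<s,\qquad\|b^m-\beta\|^2<5s\lambda_m^2 .$$

Fix $\epsilon\in(0,1)$ and put $\eta=\sqrt\epsilon$. Call $b$ *$\lambda$-admissible* if $\operatorname{fp}(b)\le3s$ and $\|b-\beta\|\le100\sqrt s\lambda$. Call $\beta$ *separated* if $|\beta_i|\ge(1+\eta)\lambda$ for all $i\in S$.

**Theorem B.** Let $\delta\le\min(\epsilon,400^{-2})$ and $s/p\to0$. With probability $1-o(1)$, the following hold simultaneously for all $\lambda\ge(1+\eta)t$, all $\lambda$-admissible $b^0$, and all $m\ge0$, where $b^{m+1}=G_\lambda(b^{m})$. The $o(1)$ terms depend only on $s,p,\epsilon$.

**(a)** We have
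$$\|b^m-\beta\|\le\delta^{m/2}\|b^0-\beta\|+(1+\sqrt\delta+o(1))\sqrt s\,\lambda .$$

**(b)** If $\beta$ is separated and $s\to\infty$, then
$$\|b^m-\beta\|\le(4\delta)^{m/2}\|b^0-\beta\|+(1+1.9\sqrt\delta+o(1))\,\sigma\sqrt s .$$

**(c)** The algorithm finds its own admissible start. Take any $\lambda_1\ge\max(\lambda,\|X^\top Y\|_{(s)}/\sqrt s)$ and put $\lambda_{j+1}=\max(\lambda_j/2,\lambda)$. Apply $G_{\lambda_1},G_{\lambda_2},\dots$ successively, starting from $0$. After $1+\lceil\log_2(\lambda_1/\lambda)\rceil$ steps the iterate is $\lambda$-admissible. The smallest allowed $\lambda_1$ is at most $\lambda+2\|\beta\|/\sqrt s$.

Let $\psi(s,a)$ be the minimax value of $\mathbb E\|\hat\beta-\beta\|^2$ over $s$-sparse vectors whose nonzero entries have modulus at least $a$.

**Theorem C.** Let $s/p\to0$ and $\delta\to0$, and fix $\alpha>0$. Then
$$\psi(s,a)\le(1+o(1))\,2\sigma^2sL\quad\text{for all }a,$$
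$$\psi(s,a)\le(1+o(1))\,\sigma^2s\quad\text{for }a\ge(1+\alpha)t .$$
Both bounds are attained by an explicit thresholding algorithm in logarithmically many steps.

The matching lower bounds for Gaussian noise come from the earlier paper [N0]. They are only quoted in [N], and we do not reprove them.

### These statements contain those of [N]

*Theorem 1 of [N]* assumes $\|z\|_{(s)}^2\le10\sigma^2sL$, $\lambda_\infty^2\ge40\sigma^2L$ and $\delta<\min(1/36,\kappa)$. These imply our conditions on $z$ and $\delta$. Its conclusion has 9 in place of 5.

*Theorems 5 and 6 of [N]* start from a pilot estimator. Their proofs use only that $\operatorname{fp}(b^0)\le s$ and $\|b^0-\beta\|\le100\sqrt s\,t$ (see [N, Appendix B]). Such a start is admissible, and (a) gives Theorem 5 with $\sqrt\delta$ in place of $4\sqrt\delta$:
$$\|b^m-\beta\|\le(1+\sqrt\delta+100\delta^{m/2}+o(1))\sqrt s\lambda .$$
For $m\ge\log L$, the first term in (b) is at most $100\sqrt s\,t/L=o(\sigma\sqrt s)$. Squaring gives Theorem 6:
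$$\|b^m-\beta\|^2\le(1+4\sqrt\delta+o(1))\,\sigma^2s .$$
Each support error contributes at least $\lambda^2$ to the left side. So there are $O(s/L)=o(s)$ support errors, which is *Theorem 7 of [N]*.

By (c), no pilot is needed. Section 6 shows that this remains true when $s$ and $\sigma$ are unknown. For completeness, the appendix verifies that the model-selection pilot is also admissible. We do not treat the exact-recovery result, Theorem 8 of [N].

We have corrected two misprints.

- Theorem 6 of [N] omits the square on the norm.
- The conditions on $\delta$ are printed with a maximum, although the proofs use the minimum. With the maximum, Theorem 1 is false. Take $s=1$, three unit columns with pairwise inner products $1/300$, $\delta=1/50$, $\beta=(1,0,0)$, $\xi=0$ and $\lambda_0=1$. If $\kappa$, $\sigma$ and $\lambda_\infty$ are small enough, $b^1$ has two false positives.

### Earlier work and what is new

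The best previous proof known to me is the one in [N]. It builds the pilot through four theorems, using early stopping, penalized model selection and union bounds over supports. It then runs a separate two-part induction for each sharp bound. Each induction reproves sparsity by contradiction and splits threshold indicators into noise and optimization events. Later work keeps the two-stage design, both for double sparsity [ZLLY] and for hard thresholding pursuit [ZLLWY].

The simplifications here are as follows.

1. One scalar inequality (Lemma 2) replaces the indicator decompositions and turns both sharp bounds into the same linear recursion.
2. One norm condition (Lemma 1) gives sparsity at every threshold down to the sharp one. This removes the pilot and the theorems that construct it.
3. The noise outside $S$ enters only through one second moment.

The contraction factor for (a) also drops from about $3\sqrt\delta$ to $0.9\sqrt\delta$. This justifies the printed term $100\delta^{m/2}$, for which the closing numerical inequality of the induction in [N] fails at $m=0$.

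Several ingredients are known. The algorithm and the decomposition (1) are from [N]. The counting in Lemma 1 streamlines an argument found there and, for soft thresholding, in [YZJZZ]. Measuring the noise by the norm of its soft-thresholded version appears in [SZ]. The majorants in Lemma 2 resemble firm shrinkage [GB], and recursions of the form "oracle term plus contraction" occur in multistage convex relaxation [Z].

The gap between sharp bounds in probability and in expectation is pointed out in [GGWM], which obtains the sharp minimax risk for Gaussian random designs. See [B] for sharp constants for the Lasso.

## 2. Two deterministic lemmas

Let $\Phi=X^\top X-I$. For every $b$,
$$b+X^\top(Y-Xb)=\beta+z+w,\qquad w=\Phi(\beta-b).\tag{1}$$
Put $\gamma=0.88\,\delta$. Then
$$\|w_A\|\le\gamma\|b-\beta\|\qquad\text{whenever }\operatorname{fp}(b)\le3s\text{ and }|A\setminus S|\le s.\tag{2}$$

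To see this, note that $\mu_-\le1\le\mu_+$. Hence every principal submatrix of $\Phi$ of size at most $3s$ has norm at most $\delta/(2-\delta)$. Split $\beta-b=v_1+v_2+v_3$ into disjointly supported vectors with $\operatorname{fp}(v_j)\le s$. Then $|A\cup\operatorname{supp}v_j|\le3s$, so
$$\|w_A\|\le\frac{\delta}{2-\delta}\sum_j\|v_j\|\le\frac{\sqrt3\,\delta}{2-\delta}\|b-\beta\|\le\gamma\|b-\beta\| .$$

**Lemma 1 (stability).** Suppose $\operatorname{fp}(b)\le3s$ and $\|z\|_{(s)}+\gamma\|b-\beta\|<\sqrt s\lambda$. Then
$$\operatorname{fp}(G_\lambda(b))<s,\qquad\|G_\lambda(b)-\beta\|<\sqrt{5s}\,\lambda .$$

*Proof.* By (1) and (2), $G_\lambda(b)=T_\lambda(\beta+u)$ with $\|u\|_{(s)}<\sqrt s\lambda$. So fewer than $s$ coordinates satisfy $|u_i|\ge\lambda$. This proves the first claim and bounds the error outside $S$ by $\|u\|_{(s)}<\sqrt s\lambda$. Since $T_\lambda$ moves each coordinate by at most $\lambda$, the error on $S$ is at most $\sqrt s\lambda+\|u\|_{(s)}<2\sqrt s\lambda$. Add the squares. ∎

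**Proof of Theorem A.** The claim holds for $m=0$. If it holds for $m-1$, then, since $\sqrt\kappa\lambda_{m-1}\le\lambda_m$,
$$\gamma\|b^{m-1}-\beta\|\le0.22\sqrt{5s}\,\lambda_m<\sqrt s\lambda_m/2 .$$
So Lemma 1 applies with $\lambda=\lambda_m$. ∎

From now on, $K=1+1/\eta$.

**Lemma 2 (Lipschitz majorants).** Let $\lambda\ge(1+\eta)t$. For real $\theta$ and $u$,
$$|T_\lambda(\theta+u)-\theta|\le
\begin{cases}
\lambda+|u| & \text{always},\\
K(|u|-t)_+ & \text{if }\theta=0,\\
\max\{|u|,\ 2K(|u|-\eta t/2)_+\} & \text{if }|\theta|\ge(1+\eta)\lambda .
\end{cases}$$

*Proof.* The first bound is immediate. For the others we use that $x\ge(1+\eta)y$ implies $x\le K(x-y)$.

If $\theta=0$, the error is zero unless $|u|\ge\lambda\ge(1+\eta)t$. In that case it is $|u|\le K(|u|-t)$.

If $|\theta|\ge(1+\eta)\lambda$, the error is $|u|$ unless $|\theta+u|<\lambda$. In that case $|u|\ge|\theta|-\lambda\ge\eta t$, and the error is
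$$|\theta|\le K(|\theta|-\lambda)\le K|u|\le2K(|u|-\eta t/2).\qquad∎$$

The three majorants are Lipschitz in $u$, with constants $1$, $K$ and $2K$. Take $\theta=\beta_i$ and $u=z_i+w_i$, and write $c=G_\lambda(b)$. We obtain
$$|c_i-\beta_i|\le
\begin{cases}
\lambda+|z_i|+|w_i|, & i\in S,\\
K(|z_i|-t)_++K|w_i|, & i\notin S,\\
|z_i|+2K(|z_i|-\eta t/2)_++2K|w_i|, & i\in S,\ \beta\text{ separated}.
\end{cases}\tag{3}$$
Define $N,M\ge0$ by
$$N^2=\sum_{i=1}^p(|z_i|-t)_+^2,\qquad M^2=\sum_{i\in S}(|z_i|-\eta t/2)_+^2 .$$
Take Euclidean norms in (3) and use (2). Whenever $\operatorname{fp}(b)\le3s$ and $|A\setminus S|\le s$, this gives
$$\|(G_\lambda(b)-\beta)_A\|\le R+q\,\|b-\beta\|,\tag{4}$$
where
$$(R,q)=
\begin{cases}
\big(\sqrt s\lambda+\|z_S\|+KN,\ \ K\gamma\big) & \text{for every }\beta,\\
\big(\|z_S\|+KN+2KM,\ \ 2K\gamma\big) & \text{for separated }\beta .
\end{cases}$$
The term $R$ does not depend on $b$.

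## 3. The noise

Each $z_i$ is $\sigma$-sub-Gaussian, so $\mathbb Ez_i^2\le\sigma^2$ and $\mathbb P(|z_i|>x)\le2e^{-x^2/(2\sigma^2)}$. For $h>0$,
$$\mathbb E(|z_i|-h)_+^2\le\int_0^\infty4x\,e^{-(h^2+2hx)/(2\sigma^2)}\,dx=\frac{4\sigma^4}{h^2}e^{-h^2/(2\sigma^2)} .$$
Taking $h=t$ and $h=\eta t/2$, we get
$$\mathbb EN^2\le\frac{\sigma^2s}{L},\qquad\mathbb EM^2\le\frac{8\sigma^2s}{\epsilon L},\qquad\mathbb E\|z_S\|^2\le\sigma^2s.\tag{5}$$

The leading constant in Theorem B(b) also needs the usual chi-square bound, which we prove as in [HKZ]. If $P$ is an orthogonal projection of rank at most $k$ and $x>1$, then
$$\mathbb P(\|P\xi\|^2\ge xk)\le(xe^{1-x})^{k/2}.\tag{6}$$
Indeed, let $g$ be an independent standard Gaussian vector and put $\theta=1-1/x$. Then
$$\mathbb Ee^{\theta\|P\xi\|^2/2}=\mathbb Ee^{\sqrt\theta\langle Pg,\xi\rangle}\le\mathbb Ee^{\theta\|Pg\|^2/2}\le x^{k/2},$$
and Markov's inequality gives (6).

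Let $P_A$ be the projection onto the column span of $X_A$. For $|A|\le s$, the RIP condition gives
$$\|z_A\|^2\le(1+\delta)\sigma^2\|P_A\xi\|^2.\tag{7}$$

## 4. Proof of Theorem B

We have $L\to\infty$. By (5) and Markov's inequality, with probability at least $1-(2+8/\epsilon)L^{-1/2}$,
$$N,M\le\sigma\sqrt s\,L^{-1/4},\qquad\|z_S\|\le\sigma\sqrt s\,L^{1/4}.$$
If $s\to\infty$, then (6) with $x=1+s^{-1/4}$ and (7) also give $\|z_S\|^2\le(1+\delta)(1+s^{-1/4})\sigma^2s$ with probability $1-o(1)$. We work on these events, with $L$ large enough that $KN\le\sqrt s\,t/2$. The assumption on $\delta$ gives
$$K\gamma\le0.88(\delta+\sqrt\delta)\le0.9\sqrt\delta<1/400 .$$

**Stability.** Let $\lambda\ge(1+\eta)t$, which means $t\le(1-1/K)\lambda$. Since $|z_i|\le t+(|z_i|-t)_+$,
$$\|z\|_{(s)}\le\sqrt s\,t+N\le\Big(1-\frac1{2K}\Big)\sqrt s\lambda .\tag{8}$$
If $b$ is $\lambda$-admissible, then $\gamma\|b-\beta\|\le\sqrt s\lambda/(4K)$. Lemma 1 therefore yields:

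> $(\ast)$ If $\lambda\ge(1+\eta)t$ and $b$ is $\lambda$-admissible, then $G_\lambda(b)$ has fewer than $s$ false positives and error less than $\sqrt{5s}\,\lambda$. In particular, it is $\lambda'$-admissible for every $\lambda'\ge\lambda/2$.

**Parts (a) and (b).** By $(\ast)$, every $b^m$ with $m\ge1$ has fewer than $s$ false positives. So (4) applies with $A=S\cup\operatorname{supp}b^m$ and reads $\|b^m-\beta\|\le R+q\|b^{m-1}-\beta\|$. Hence
$$\|b^m-\beta\|\le q^m\|b^0-\beta\|+\frac R{1-q}.$$

For general $\beta$, we have $q\le0.9\sqrt\delta$ and $R\le(1+o(1))\sqrt s\lambda$. For separated $\beta$ and $s\to\infty$, we have $q\le1.8\sqrt\delta$ and $R\le(\sqrt{1+\delta}+o(1))\sigma\sqrt s$. Both claims follow because, for $\sqrt\delta\le1/400$,
$$\frac1{1-0.9\sqrt\delta}\le1+\sqrt\delta,\qquad\frac{\sqrt{1+\delta}}{1-1.8\sqrt\delta}\le1+1.9\sqrt\delta .$$

**Part (c).** Equations (1) and (2) with $b=0$ give
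$$\big|\,\|X^\top Y\|_{(s)}-\|\beta\|\,\big|\le\gamma\|\beta\|+\|z\|_{(s)}.\tag{9}$$
With (8), this gives the stated bound on the smallest $\lambda_1$. It also gives $\|\beta\|\le3\sqrt s\lambda_1$, so $0$ is $\lambda_1$-admissible. Now apply $(\ast)$ at $\lambda_1,\lambda_2,\dots$ in turn. ∎

This completes the proof of the main theorem. The remaining sections are complements.

## 5. Expected risk: proof of Theorem C

Fix $\eta\in(0,1)$ and let $\lambda=(1+\eta)t$. We enforce sparsity as in classical iterative hard thresholding [BD], so that no good event is needed. Start from $b^0=0$. Given $b^m$, let $c=G_\lambda(b^m)$, let $A$ index its $s$ largest entries in modulus, and put $b^{m+1}=c_A$.

Since $|S\setminus A|\le|A\setminus S|$, the choice of $A$, the second line of (3), and (2) give
$$\|c_{S\setminus A}\|\le\|c_{A\setminus S}\|\le KN+K\gamma\|b^m-\beta\| .$$
Also $c_A-\beta=(c-\beta)_{A\cup S}-c_{S\setminus A}$. So by (4), for every realization of the noise,
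$$\|b^{m+1}-\beta\|\le R+KN+\rho\|b^m-\beta\|,\qquad\rho=3K\gamma\to0 .$$

Stop at the first $m\ge1$ with $\|X^\top Y\|\le2^m\sigma$. Equations (1) and (2), with $b=0$ and restricted to $S$, give $\|\beta\|\le2(\|X^\top Y\|+\|z_S\|)$. Once $\rho\le1/2$, the output therefore satisfies
$$\|b^m-\beta\|\le\frac{R+KN}{1-\rho}+4\rho\,(\sigma+\|z_S\|).$$
By (5) and Minkowski's inequality, its risk is at most $(1+o(1))s\lambda^2$ for every $\beta$, and at most $(1+o(1))\sigma^2s$ for separated $\beta$.

For the first claim, let $\eta\to0$ sufficiently slowly. For the second, fix $\eta$ with $(1+\eta)^2\le1+\alpha$. ∎

## 6. Unknown $s$ and $\sigma$

The sharp results of [N] adapt to $\sigma$ by using residuals. They adapt to $s$ by replacing $L$ with $\log(ep)$ in the threshold. We obtain the same adaptivity directly.

Let $\ell=L$ if $s$ is known, and $\ell=\log(ep)$ otherwise. In addition to the hypotheses of Theorem B, assume $s\ell/n\to0$ and $\mathbb E\|\xi\|^2=n$. Both follow from the conditions that [N] uses for adaptation.

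Integrating (6) with $P=I$ shows that the positive part of $\|\xi\|^2/n-1$ has mean $o(1)$. The negative part has the same mean. Hence $\|\xi\|=(1+o(1))\sqrt n$ with probability $1-o(1)$. By (6) again, with probability $1-o(1)$,
$$\|Y\|\ge\sigma\|(I-P_S)\xi\|\ge(1-o(1))\sigma\sqrt n .$$
We work on these events and those of Section 4. Put
$$\lambda^*=(1+2\eta)\sigma\sqrt{2\ell},\qquad\hat\lambda_j=(1+2\eta)\sqrt{2\ell/n}\,\|Y-Xb^j\| .$$

Start from $b^0=0$ and $\lambda_1=\max(\hat\lambda_0,\|X^\top Y\|_\infty)$. Iterate
$$b^j=G_{\lambda_j}(b^{j-1}),\qquad\lambda_{j+1}=\max(\lambda_j/2,\hat\lambda_j).$$
Freeze the threshold at $\hat\lambda_j$ for the first $j\ge1$ with $\hat\lambda_j\ge\lambda_j/2$.

The bound on $\|Y\|$ gives $\lambda_1\ge(1+\eta)t$, and $0$ is $\lambda_1$-admissible by (8) and (9). Whenever $(\ast)$ applies at step $j$, we have $\|X(b^j-\beta)\|\le3\sqrt s\lambda_j$. Therefore, uniformly in $j$,
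$$|\hat\lambda_j-\lambda^*|\le o(\lambda^*)+o(\lambda_j).$$
Since $\lambda_j\le2\lambda_{j+1}$ and $\hat\lambda_j\le\lambda_{j+1}$, it follows that $\lambda_{j+1}\ge(1-o(1))\lambda^*\ge(1+\eta)t$. So $(\ast)$ applies again.

The threshold thus freezes within $\log_2(\lambda_1/\lambda^*)+2$ steps. At that point $\lambda_j\le2\hat\lambda_j$, so the frozen value is $(1+o(1))\lambda^*$, and $b^j$ is admissible for it. Theorem B holds simultaneously for all thresholds and starts, so it applies to this data-dependent pair.

## Appendix. The model-selection pilot is admissible

Nothing above uses this appendix. It follows the standard argument of [BM], as does Theorem 4 of [N].

Let $|b|_0$ be the support size of $b$, and put $\phi(k)=k\log(ep/k)$ with $\phi(0)=0$. Run $b^m=G_{\lambda_m}(b^{m-1})$ from $b^0=0$, with
$$\hat\sigma_m^2=\frac{\|Y-Xb^m\|^2}{n},\qquad\lambda_m=\kappa^{m/2}\max\Big(\sqrt{20}\,\|X^\top Y\|_\infty,\ \hat\sigma_0\sqrt{160\log(ep)}\Big).$$
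Let $\hat\sigma=\hat\sigma_m$ at the first $m$ with $\lambda_m^2\le160\hat\sigma_m^2\log(ep)$. Let $T$ be the first $m$ with $\lambda_m\le4\hat\sigma$. The pilot $\hat b$ minimizes $\|Y-Xb\|^2+1000\hat\sigma^2\phi(|b|_0)$ over $b^1,\dots,b^T$.

**Proposition.** Suppose $1/2\le\kappa<1$, $p\ge20s$ and $n\ge14000\,s\log(ep)$. Outside an event of probability at most $e^{-sL}+\mathbb P(|\|\xi\|^2/n-1|>0.1)$,
$$|\hat b|_0<3s,\qquad\|\hat b-\beta\|\le100\sigma\sqrt{sL}.$$

This differs from the printed Theorem 4 of [N] in a few respects. The penalty constant 1000 and the smallness of $s/p$ are taken from its proof. We read $\hat\sigma$ off the same path and leave the concentration of $\|\xi\|$ explicit. We also bound $\kappa$ below, since otherwise the first step can skip every useful threshold.

*Proof.* Scale so that $\sigma=1$. Apply (6) with $x=9\log(ep/k)$, and use $\binom pk\le e^{\phi(k)}$. Except with probability at most $\sum_{k=s}^pe^{-1.9\phi(k)}\le e^{-sL}$, we have $\|P_A\xi\|^2\le9\phi(|A|)$ for all $A$ with $|A|\ge s$. Assume this, and that $\|\xi\|^2/n\in[0.9,1.1]$. By (7), $\|z\|_{(s)}^2\le10sL$.

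For any $b$, put $k=|b|_0$, $r=\|X(b-\beta)\|$ and $Q(b)=\|Y-Xb\|^2-\|\xi\|^2$. Since $\phi$ is increasing and subadditive,
$$|Q(b)-r^2|\le6r\sqrt{\phi(k)+sL},\qquad\text{so}\qquad Q(b)\ge r^2/2-18(\phi(k)+sL).\tag{10}$$
In particular, $\hat\sigma_m^2\ge0.89$ whenever $|b^m|_0\le2s$.

Call $m$ *good* if $\lambda_m^2\ge16L$. Since $\hat\sigma_0^2\ge0.89$, both $0$ and $1$ are good. By (9), $\|\beta\|<\sqrt{5s}\,\lambda_0$. Since $\sqrt{10}/4+\sqrt{10}\,\gamma<1$, Lemma 1 applies inductively. For every good $m$ it gives $|b^m|_0\le2s$ and $\|b^m-\beta\|^2<5s\lambda_m^2$, and then (10) gives $Q(b^m)\le12s\lambda_m^2$.

If the test defining $\hat\sigma$ fails at a good $m$, then $\lambda_m^2>142L$, so $m+1$ is good. Hence $\hat\sigma$ is read at a good index, and
$$0.89\le\hat\sigma^2\le1.1+\frac{12\cdot160}{14000}\,\hat\sigma^2 .$$
Thus $C:=1000\hat\sigma^2$ lies in $[890,1300]$.

The last good index lies in $[1,T]$ and has $\lambda_m^2<32L$. Comparing $\hat b$ with that iterate and using (10), we get, for the $r$ and $k$ of $\hat b$,
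$$r^2/2+(C-18)\phi(k)\le402\,sL+C\phi(2s).$$
Now $\phi(3s)-\phi(2s)\ge s(L-1.91)$. So $k\ge3s$ would force $890(L-1.91)\le456L$, which is false for $L\ge\log(20e)$. Hence $k<3s$ and $r^2\le6004\,sL$.

Finally, split $v=\hat b-\beta$ into three pieces as in the proof of (2). Then (2) gives $|\langle v,\Phi v\rangle|\le\sqrt3\gamma\|v\|^2$, so $\|v\|^2\le r^2/0.95<10^4sL$. ∎
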